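\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Approximating Dynamic Schedules for \\ Sweep Coverage with Common/Arbitrary Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sweep coverage problem asks for the smallest number of unit-speed robots that can patrol $n$ sites of a metric space forever, so that no site waits longer than its prescribed period. Since the work of \citet{GM15}, the best known approximation ratio for a common period has been $3$, against a hardness bound of $2$. For arbitrary periods it has been $O(\log \rho)$, where the ratio $\rho$ between the extreme periods can be exponential in the input size.

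This paper improves both guarantees, with unrestricted dynamic schedules as the benchmark. Our starting point is the method by which \citet{Segev25} reduces continuous-time joint replenishment to a short discrete horizon. We answer two questions:
\begin{itemize}
\item {\em Discretization at all scales}: We reduce sweep coverage with arbitrary periods to common-period instances and to discrete routing instances with at most $n$ rounds. The outcome is a randomized $O(\log\log n)$-approximation, whatever the value of $\rho$.
\item {\em Tight guarantees for a common period}: By sharpening the lower bound behind this reduction, we obtain a deterministic $2$-approximation, which is best possible unless $\mathrm{P}=\mathrm{NP}$. When the number of robots is given and the period is minimized, the same algorithm improves the known ratio from $4$ to $2+\eps$.
\end{itemize}
\end{abstract}

\tableofcontents

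\section{Introduction}

Many inspection, surveillance, and data collection tasks require a location to be checked regularly but not watched continuously. A small fleet of moving devices can then replace a large number of stationary ones. The resulting optimization problems have been studied as multi-agent patrolling \citep{Chevaleyre04}, as sweep coverage in sensor networks \citep{Li11}, and as persistent monitoring in robotics \citep{AFS14,ASS19}. We discuss only the results that bear directly on ours. Recent accounts of the many variants are given by \citet{LTZ24} and \citet{Zhao26}.

What separates these problems from ordinary vehicle routing is that a solution is an infinite object. Robots have no home base, may hand sites over to one another, and need not repeat any pattern. When periods differ widely, a single robot may also be making progress on many time scales at once. An approximation algorithm has to compete with all such behavior while producing a schedule that has a short description.

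\subsection{Model formulation}

\paragraph{Sites and schedules.} We are given a set $V$ of $n$ sites in a metric space, with positive rational pairwise distances $d(u,v)$. Any two sites are joined by a path of length $d(u,v)$ in this space, as happens in Euclidean space or in a road network. A {\em dynamic schedule} for $k$ robots consists of $k$ trajectories, each a $1$-Lipschitz map from $[0,\infty)$ into the space. A site is {\em visited} at time $t$ if some robot is located there at that time.

\paragraph{The sweep coverage problem.} Every site $v$ has a rational period $L_v>0$. A schedule is feasible if each site $v$ is visited in every closed time interval of length $L_v$. The objective is to find a feasible schedule with the fewest robots, and we denote this number by $\opt$. Parking a robot at each site shows that $\opt\le n$. We will repeatedly use the fact that $m$ robots, evenly spaced along a closed walk of length $\ell$, visit each of its sites at least once every $\ell/m$ time units.

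\paragraph{The common-period setting.} In the classical special case, all sites share one period $L$. Here one can also exchange the roles of objective and constraint. In the {\em min-period problem}, the number of robots $k$ is part of the input, and we seek the infimum $L^*$ of the periods for which $k$ robots suffice.

\subsection{Known results and open questions}

\paragraph{Approach 1: Tours and spanning forests.} \citet{Li11} introduced sweep coverage and proposed the first approximation algorithms for it. \citet{GM15} pointed out a flaw in their analysis and gave a $3$-approximation for a common period, based on spanning forests. A ratio of $2$ had been obtained for a special case \citep{GM14}. For the min-period problem, \citet{Gao22} gave a $4$-approximation. \citet{Afshani22} showed that spacing robots evenly along disjoint tours loses a factor of at most $2-2/k$ in the period. This yields a ratio of $3-3/k+\eps$ in general metrics, in time exponential in $k$.

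\paragraph{Approach 2: Period classes.} For arbitrary periods, one can group the sites whose periods agree up to a constant factor and give each group its own robots. This leads to a ratio of $O(\log\rho)$, where $\rho=\max_v L_v/\min_v L_v$ \citep{GM15,ASS19}. For the related task of minimizing weighted waiting times with a single robot, \citet{AFS14} replaced $\log\rho$ by $\log n$, serving the least urgent sites through occasional detours. Their argument uses the fact that a single robot never strays far from the most urgent site, which fails for a fleet. For $k$ robots, \citet{Afshani20} obtained a ratio of $O(k^2\log\rho)$ for that objective.

\paragraph{Hardness results.} With a common period $L$, one robot suffices exactly when the sites have a traveling salesman tour of length at most $L$ (see \citealp[Sec.~1]{Afshani22}). Consequently, sweep coverage admits no ratio below $2$ unless $\mathrm{P}=\mathrm{NP}$ \citep{Li11}.

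\paragraph{Open questions.} To our knowledge, the ratios $3$ and $O(\log\rho)$ have not been improved, which leaves two questions.
\begin{enumerate}
\item {\em Discretization at all scales}: Since $\log\rho$ can exceed $n$, the known guarantee for arbitrary periods may be no better than parking a robot at every site. Can the problem be reduced to short discrete horizons, with a small loss that is independent of $\rho$?
\item {\em Tight guarantees for a common period}: Where between $2$ and $3$ does the approximability threshold lie?
\end{enumerate}

\subsection{Main contributions}

We answer both questions. In every schedule that we construct, each robot repeats a trajectory of polynomial description length. No such structure is assumed of the optimal schedule.

\paragraph{First milestone: Discretization at all scales.} Section~\ref{sec:reduction} establishes the following result.

\begin{theorem}\label{thm:general}
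Sweep coverage with arbitrary periods admits a randomized algorithm that runs in expected polynomial time and returns a feasible schedule with $O(\log\log n)\cdot\opt$ robots in expectation.
\end{theorem}

The plan comes from the reduction of \citet{Segev25} for joint replenishment. There, extreme items are set aside, rarely ordered items are ordered more often than necessary, and averaging identifies a short and cheap segment of an optimal policy. A discrete-time algorithm then solves an instance of that length, and its solution is repeated forever. In our setting, the discrete-time algorithm will be that of \citet{BO20} for inventory routing.

Two obstacles arise. First, there is no counterpart of the joint orders, which give all items a common time scale. We therefore assign a local scale to each site, and prove that the scales can be treated separately at a constant total loss. Second, the size of a fleet is determined by its peak workload, while the discrete algorithm controls only the average. We close this gap by applying the cheap-segment argument recursively.

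\paragraph{Second milestone: Tight guarantees for a common period.} The reduction needs a lower bound on $\opt$ that exploits the indivisibility of robots. We obtain one by growing regions around the sites and counting the robots inside them over time. Section~\ref{sec:common} shows that, for a common period, this count is precise enough to match the hardness bound.

\begin{theorem}\label{thm:common}
Sweep coverage with a common period admits a deterministic polynomial-time $2$-approximation. Moreover, for any $\eps>0$, the min-period problem can be approximated within factor $2+\eps$, in time polynomial in the input size and $\log(1/\eps)$.
\end{theorem}

\section{Discretization at All Scales}\label{sec:reduction}

This section proves Theorem~\ref{thm:general} in five steps. It uses Theorem~\ref{thm:common}, whose proof is independent of the material here. We assume that $n\ge16$, since otherwise a robot can be parked at every site. An optimal schedule is fixed throughout, for the analysis only.

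\subsection{Step 1: Placing depots}

We scan the sites in nondecreasing order of period. A site $v$ is declared a {\em depot} unless some earlier depot $c$ satisfies $d(v,c)\le24L_c$. The resulting set $C$ of depots satisfies
\begin{equation}\label{eq:separated}
d(c,c')>24\min\{L_c,L_{c'}\}\qquad\text{for all distinct }c,c'\in C.
\end{equation}
\citet{Afshani20} use this greedy rule with a separation factor of $k$, which then enters their approximation ratio. The next lemma shows that a constant factor is enough for our purposes. Its proof appears in Section~\ref{sec:additional}.

\begin{lemma}\label{lem:depots}
$|C|\le2\cdot\opt$.
\end{lemma}

We park one robot at each depot, so that only $V\setminus C$ remains to be served. For $v\in V\setminus C$, let $q(v)>0$ be its distance to the nearest depot.

\subsection{Step 2: Separating the scales}

\paragraph{Scales.} For every integer $j$, let $D_j=24\cdot2^j$. The {\em level} of a depot $c$ is $\lceil\log_2L_c\rceil$. The {\em $j$-groups} are the connected components of the graph on $C$ that joins depots at distance at most $2D_j$. A $j$-group is {\em live} if it contains a depot of level $j$. Note that all depots within distance $D_j$ of a given site lie in the same $j$-group.

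The {\em scale} of a site $v\in V\setminus C$ is the least $j$ such that $v$ is within distance $D_j$ of a depot in a live $j$-group. Let $V_j$ be the set of sites of scale $j$. The depot $c$ that prevented $v$ from becoming a depot has $L_c\le L_v$ and $d(v,c)\le24L_c$. Hence the scale of $v$ exists and is at most the level of $c$, which gives
\begin{equation}\label{eq:period}
L_v>D_j/48\quad\text{and}\quad q(v)\le D_j\qquad\text{for all }v\in V_j.
\end{equation}
Every scale is the level of a depot, and from now on $j$ ranges over these at most $n$ values. The purpose of the definition is to keep nearby sites from being spread over many scales.

\begin{claim}\label{clm:local}
For every $v\in V\setminus C$, the sites within distance $q(v)/3$ of $v$ have at most two distinct scales.
\end{claim}
\begin{proof}
Let $c$ be a depot nearest to $v$, and let $i$ be the least integer with $D_i\ge4q(v)/3$. Consider a site $u$ with $d(u,v)\le q(v)/3$. Its distance to every depot is at least $2q(v)/3>D_{i-2}$, so its scale is at least $i-1$. Also, $d(u,c)\le D_i$. Thus, if the scale of $u$ is at least $i$, it equals the least $j\ge i$ for which the $j$-group of $c$ is live. This value does not depend on $u$.
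\end{proof}

\paragraph{Stations and routes.} Among the depots in live $j$-groups, choose a maximal set $Z_j$ whose pairwise distances exceed $D_j$. Its members are called {\em stations}. Each $v\in V_j$ is assigned a station $z(v)\in Z_j$ with $d(v,z(v))\le2D_j$.

A {\em route} of scale $j$ is a nonempty subset of $V_j$ that can be ordered into a path of length at most $D_j$. By the triangle inequality, nonempty subsets of routes are routes. A route can be served by a round trip of length at most $6D_j$ from the station of its first site.

Let $H$ be any common multiple of the numbers $D_j$. For scale $j$, we split $[0,H)$ into half-open {\em days} of length $D_j$. For each day, we fix a smallest collection of routes covering the sites of $V_j$ that the optimal schedule visits on that day. Let $\mu_j$ be the average number of such routes per day.

\begin{lemma}\label{lem:scales}
$\sum_j|Z_j|\le18\cdot\opt$ and $\sum_j\mu_j\le82\cdot\opt$.
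\end{lemma}
\begin{proof}
Let $b_j$ be the number of live $j$-groups, so that $\sum_jb_j\le|C|$. Fix a minimum spanning tree of $C$. Its edges of length at most $2D_j$ form a spanning tree of each $j$-group, and we write their total length as $g_jD_j$. An edge of length $\ell$ contributes $\sum_{j:D_j\ge\ell/2}\ell/D_j\le4$ to $\sum_jg_j$. By Lemma~\ref{lem:depots},
\begin{equation}\label{eq:backbone}
\sum_j(b_j+2g_j)\le9|C|\le18\cdot\opt.
\end{equation}
If a $j$-group has $s\ge2$ stations, doubling its tree gives a closed walk of length at least $sD_j$. Therefore $|Z_j|\le b_j+2g_j$, which proves the first bound.

For the second bound, consider a robot $p$. Let $A_{p,j}$ be the union of the intervals $[t,t+q(v)/3]$ over all times $t$ at which $p$ visits a site $v\in V_j$. We claim that each time $s$ lies in $A_{p,j}$ for at most two values of $j$. To see this, pick one witnessing visit for each such $j$, and suppose that the earliest of them is to $v$ at time $t$. All others occur in $[t,s]\subseteq[t,t+q(v)/3]$. Their sites are thus within distance $q(v)/3$ of $v$, and Claim~\ref{clm:local} applies.

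Now fix a scale $j$ and a day $[x,x+D_j)$. For each robot $p$, take its first visit to $V_j$ on this day, say to $v$ at time $t$. The sites of $V_j$ that it visits during $[t,t+q(v)/3)$ lie on a path from $v$ of length at most $q(v)/3$. Join $v$ to its nearest depot, which belongs to a live $j$-group. The path and the joining edge together are at most four times as long as the time interval. Repeat from the first visit of $p$ to $V_j$ at or after time $t+q(v)/3$, as long as this visit is on the same day.

The intervals used for $p$ are disjoint, and by~\eqref{eq:period} they lie in $A_{p,j}\cap[x,x+2D_j)$. Adding the trees of the live $j$-groups gives a graph with at most $b_j$ components, which contains all sites of $V_j$ visited on this day. A component of length $\ell$ can be doubled into a closed walk and cut into at most $1+2\ell/D_j$ routes. Hence the day requires at most
\[ b_j+2g_j+\frac8{D_j}\sum_p\bigl|A_{p,j}\cap[x,x+2D_j)\bigr| \]
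routes, where $|\cdot|$ denotes measure. Averaging over the $H/D_j$ days yields
\[ \mu_j\le b_j+2g_j+\frac{16}H\sum_p\bigl|A_{p,j}\cap[0,2H)\bigr|. \]
For each robot, $\sum_j|A_{p,j}\cap[0,2H)|\le4H$. Together with~\eqref{eq:backbone}, this gives $\sum_j\mu_j\le(18+64)\cdot\opt$.
\end{proof}

It therefore suffices to serve each $V_j$ with $O(\log\log n)\cdot(|Z_j|+\mu_j)$ robots in expectation. We fix $j$ for the remaining steps, and abbreviate $D=D_j$, $Z=Z_j$, and $\mu=\mu_j$.

\subsection{Step 3: Polynomially-related periods}

Let $\Gamma$ be the least power of $2$ that is at least $\log_2n$, and let $T$ be the largest power of $2$ that is at most $n$. We take $H=32\Gamma T\cdot\max_jD_j$ in Step~2. A site $v\in V_j$ is called {\em frequent} if $L_v<16\Gamma D$. Any other site of $V_j$ is {\em rare} if $L_v\ge4nD$, and {\em average} otherwise.

\begin{lemma}\label{lem:extreme}
In polynomial time, we can find a schedule for the frequent and rare sites that uses $O(\log\log n)\cdot(|Z|+\mu)$ robots.
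\end{lemma}
\begin{proof}
For the rare sites, each station receives one robot, which cycles through round trips to the rare sites assigned to that station. There are at most $n$ trips, each of length at most $4D$, so all of these sites are served on time.

By~\eqref{eq:period}, the frequent sites fall into $O(\log\Gamma)=O(\log\log n)$ classes with periods in $[\lambda,2\lambda)$, where $\lambda=2^iD/48$ and $i\ge0$. Fix a class, and let $a\ge1$ be the least power of $2$ with $aD\ge2\lambda$. Then $aD\le48\lambda$ and $a\le32\Gamma$. Split $[0,H)$ into segments of $a$ days. The entire class is visited in every segment, and some segment has at most $a\mu$ routes.

Concatenate the round trips of these routes into one closed walk per station. Placing robots evenly on the walks serves the class with common period $\lambda$, using at most $|Z|+6Da\mu/\lambda\le|Z|+288\mu$ robots. Applied to this class with period $\lambda$, Theorem~\ref{thm:common} finds a schedule with at most twice as many.
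\end{proof}

\subsection{Step 4: Discretization}

\paragraph{Zones.} We next divide the stations into zones, each of which will share a pool of robots. The method is the random-shift clustering of \citet{MPX13}, and the analysis follows \citet{MPVX15}.

Each station $u$ independently draws an integer $G_u\ge0$, where $\Pr[G_u\ge a]=2^{-a}$ for all integers $a\ge0$. We redraw all values until $\max_uG_u\le\Gamma$, an event of probability at least $1/2$. The {\em score} of $u$ at a site $x$ is $DG_u-d(u,x)$. Each station selects as its {\em hub} a station of highest score at its own location. The stations with a given hub, together with the average sites assigned to them, form a {\em zone}. Since a station has a nonnegative score at its own location, it lies within distance $\Gamma D$ of its hub.

\begin{claim}\label{clm:zones}
The average sites of any fixed route belong to at most $2^8$ zones in expectation.
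\end{claim}
\begin{proof}
Let $x$ be the first site of the route. The stations of all its sites are within distance $3D$ of $x$. Hence each of their hubs is {\em competitive}, meaning that its score at $x$ is at most $6D$ below the highest score there.

First ignore the redrawing. Fix a station $u$, condition on all other values, and let $a\ge0$ be the least value of $G_u$ that makes $u$ competitive. If $G_u\ge a+7$, then $u$ alone has the highest score at $x$. Thus the probability that $u$ is competitive is at most $2^7$ times the probability that it alone has the highest score. The latter probabilities sum to at most $1$ over all $u$. Conditioning on $\max_uG_u\le\Gamma$ at most doubles the expectation.
\end{proof}

\paragraph{The discrete instances.} Each zone gives rise to an instance with rounds $1,\ldots,T$. A {\em block} is a set of rounds of the form $\{a2^i+1,\ldots,(a+1)2^i\}$, for integers $a,i\ge0$. Any two blocks are nested or disjoint. For an average site $v$, let $\tau_v$ be the power of $2$ that satisfies
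\begin{equation}\label{eq:tau}
16\Gamma D\tau_v\le L_v<32\Gamma D\tau_v.
\end{equation}
By the definition of average sites, $1\le\tau_v\le T$. A {\em plan} assigns to each round a collection of routes formed by the average sites of the zone, so that each such site $v$ appears in every block of length $\tau_v$. The {\em size} of a plan is its total number of routes. To compute plans, we use the inventory routing algorithm of \citet{BO20}, specialized to holding costs in $\{0,\infty\}$.

\begin{theorem}[\citealp{BO20}]\label{thm:BO}
Consider a finite metric with a root, $T\ge4$ rounds, and a set of demands, each consisting of a point and an interval of rounds. A solution chooses a possibly empty tour through the root for every round, so that the point of each demand is visited during its interval. There is a randomized algorithm, polynomial in the input size and $T$, whose solution has expected total length $O(\log\log T)$ times the minimum.
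\end{theorem}

\begin{lemma}\label{lem:plans}
In expected polynomial time, we can compute plans for all zones whose expected total size is $O(\log\log n)\cdot\Gamma T\mu$.
\end{lemma}
\begin{proof}
Split $[0,H)$ into segments of $32\Gamma T$ days, and fix one that has at most $32\Gamma T\mu$ routes. This choice does not depend on the zones. Divide the segment into $T$ rounds of $32\Gamma$ days each. By~\eqref{eq:tau}, every average site $v$ is visited during each block of $\tau_v$ rounds. Restricting the routes to the average sites of each zone therefore produces plans. By Claim~\ref{clm:zones}, their expected total size is at most $2^{13}\Gamma T\mu$.

It remains to approximate the smallest plan of a given zone. Equip its average sites with the metric $d'=\min\{d,D\}$, and add a root at distance $D$ from all of them. Any $w\ge1$ routes can be chained into a tour through the root of $d'$-length at most $(2w+1)D\le3wD$.

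Conversely, given a tour of $d'$-length $\ell$, greedily cut its sequence of sites into maximal paths of $d'$-length less than $D$. Each path is a route, because $d'$ and $d$ agree on its edges. Each path and the edge following it have combined length at least $D$, so there are at most $\ell/D$ paths. Hence Theorem~\ref{thm:BO} approximates the smallest plan within factor $O(\log\log T)$, and $T\le n$.
\end{proof}

\subsection{Step 5: From average load to peak load}

A small plan may still concentrate its routes in a few rounds. We repair this by spreading out the routes of overloaded blocks, and by covering the sites that suffer as a result with a copy of a cheap block. The overloaded blocks are selected as in the decomposition of \citet{CZ52}.

\begin{lemma}\label{lem:level}
A plan of size $W\ge1$ can be converted in polynomial time into a plan with at most $\lceil6W/T\rceil$ routes in every round.
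\end{lemma}
\begin{proof}
Let $\omega=W/T$, and let $w(J)$ be the number of routes that the given plan places in a block $J$. A {\em job} is a pair consisting of a route and a block. It lies {\em inside} $J$ if its block is contained in $J$. By induction over $\ell=1,2,4,\ldots,T$, we construct a family $\mathcal J_\ell$ of jobs inside a block $K$ of length $\ell$, such that:
\begin{enumerate}
\item[(a)] For every average site $v$ of the zone and every block $J\subseteq K$ of length $\tau_v$, some job inside $J$ contains $v$.
\item[(b)] There are at most $2\omega\ell$ jobs.
\item[(c)] At most $6\omega|J|$ jobs lie inside any block $J\subseteq K$.
\end{enumerate}

By averaging, we can choose $K$ with $w(K)\le\omega\ell$. Call a block $J\subseteq K$ {\em heavy} if $w(J)>2\omega|J|$, and let $J_1,\ldots,J_r$ be the maximal heavy blocks. They are disjoint proper sub-blocks of $K$, so there are none when $\ell=1$. Their total length is at most $\ell/2$. Also, $w(J_i)\le4\omega|J_i|$, since the block of length $2|J_i|$ containing $J_i$ is not heavy.

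Each route in a round $t\in K$ becomes a job. Its block is $J_i$ if $t\in J_i$, and $\{t\}$ if $t$ lies in no heavy block. In addition, we place a translated copy of $\mathcal J_{|J_i|}$ on every $J_i$.

For (a), if $J\subseteq J_i$ for some $i$, the copy on $J_i$ supplies the required job. Otherwise, each $J_i$ that meets $J$ is contained in it, so the route that originally served $v$ in $J$ has become a job inside $J$. For (b), the number of jobs is at most $\omega\ell+2\omega\cdot\ell/2$. For (c), there are three cases:
\begin{itemize}
\item If $J\subsetneq J_i$, only jobs of the copy lie inside $J$, and induction applies.
\item If $J=J_i$, there are at most $4\omega|J|+2\omega|J|$ jobs inside it.
\item Otherwise $J$ is not heavy, and the count is at most $w(J)+\sum_{J_i\subseteq J}2\omega|J_i|\le4\omega|J|$.
\end{itemize}

Finally, process the jobs of $\mathcal J_T$ in nondecreasing order of block length, and assign each to a least loaded round of its block. When a job with block $J$ is processed, all jobs already assigned to rounds of $J$ lie inside $J$. By (c), one of these rounds holds fewer than $6\omega$ routes. Thus no load ever exceeds $\lceil6\omega\rceil$, and by (a) the outcome is a plan.
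\end{proof}

\paragraph{Returning to continuous time.} Consider a zone with $s$ stations and a plan of size $W\ge1$, and apply Lemma~\ref{lem:level}. We repeat the resulting plan forever, allowing $8\Gamma D$ time units per round. In each round, the routes are sorted by the station of their first site, and those of each station are split into batches of at most $\Gamma$. One robot handles each batch. It travels from the hub to the station, performs the round trips, and returns, which takes at most $\Gamma D+6\Gamma D+\Gamma D$ time. The zone therefore needs at most
\[ s+\frac{\lceil6W/T\rceil}\Gamma\le2s+\frac{6W}{\Gamma T} \]
robots. By~\eqref{eq:tau}, any time interval of length $L_v$ contains a complete block of $\tau_v$ rounds, so all average sites are served on time.

\paragraph{Summary.} By Lemma~\ref{lem:plans}, the average sites of scale $j$ require $2|Z_j|+O(\log\log n)\cdot\mu_j$ robots in expectation. Adding the robots of Lemma~\ref{lem:extreme} and those parked at the depots, the expected fleet size is
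\[ |C|+O(\log\log n)\cdot\sum_j(|Z_j|+\mu_j)=O(\log\log n)\cdot\opt, \]
by Lemmas~\ref{lem:depots} and~\ref{lem:scales}. There are at most $n$ scales, and the algorithm never needs to know $\mu_j$ or the optimal schedule. This completes the proof of Theorem~\ref{thm:general}.

\section{Tight Guarantees for a Common Period}\label{sec:common}

We now prove Theorem~\ref{thm:common}. Section~\ref{sec:moats} collects general facts about region growing, and Section~\ref{sec:overview} presents the algorithm. Its two properties are established in Sections~\ref{sec:lower} and~\ref{sec:trees}. Section~\ref{sec:additional} then uses the same tools to prove Lemma~\ref{lem:depots}.

\subsection{Useful bounds for moat processes}\label{sec:moats}

We work with the moat-growing scheme of \citet{AKR95} and \citet{GW95}. A {\em moat process} maintains a forest $F$ on a set of sites, a radius $r_v$ for each site, and a clock $\theta$. Initially $F$ has no edges, and the radii and the clock are $0$. A rule, to be specified later, marks each component of $F$ as active or inactive. While some component is active, the process takes one of two steps:
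\begin{itemize}
\item {\em Merge}: If $r_u+r_v=d(u,v)$ for sites in different components, at least one of them active, add one such edge $uv$ to $F$.
\item {\em Growth}: Otherwise, increase the clock and all radii in active components at unit rate, until a merge becomes possible or a component changes its status.
\end{itemize}
We identify components with their sets of sites. Let $y_A$ be the amount by which a set $A$ has grown while being a component, so that $r_v=\sum_{A\ni v}y_A$.

\paragraph{Counting robots.} The {\em region} of a component $S$ is the union of the open balls of radius $r_v$ around its sites $v$. Given a schedule with $k$ robots, let $N_S(t)$ be the number of robots in this region at time $t$. Here $t$ is time in the schedule, and is unrelated to the clock. We use two facts:
\begin{enumerate}
\item[(R1)] Different components have disjoint regions, because $r_u+r_v\le d(u,v)$ across components. Hence $\sum_SN_S(t)\le k$, and a merge adds up the two counts involved.
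\item[(R2)] If growth by $\delta$ changes $N_S$ into $N'_S$, then $N'_S(t)\ge N_S(s)$ whenever $|t-s|\le\delta$. This follows from the speed limit.
\end{enumerate}

\paragraph{The tree bound.} The next lemma is the degree argument of \citet{GW95}. We write $d(Y)$ for the length of a tree $Y$.

\begin{lemma}\label{lem:degree}
Let $Y$ be a subtree of $F$ at clock $\theta$. For $x<\theta$, let $a(x)$ count the components at clock $x$ that meet $Y$ and either are active or have exactly one edge of $Y$ leaving them. Then $d(Y)\le2\int_0^\theta a(x)\,\mathrm dx$.
\end{lemma}
\begin{proof}
The length of an edge of $F$ is the sum of $y_A$ over the sets $A$ containing exactly one of its endpoints. Thus $d(Y)$ is the integral over $x$ of the total $Y$-degree of the active components. Fix $x$. Each component that meets $Y$ does so in a subtree, so contracting these subtrees turns $Y$ into a tree. If this tree is a single node, the total degree is $0$. Otherwise, its average degree is below $2$, and each node not counted by $a(x)$ has degree at least $2$. The counted nodes, which include the active ones, therefore have total degree at most $2a(x)$.
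\end{proof}

\subsection{Technical overview}\label{sec:overview}

\paragraph{The algorithm.} Rescale distances so that $L=1$, and define the {\em value} of a component $S$ as
\[ f(S)=2\sum_{A\subseteq S}y_A. \]
We run the moat process on $V$ with the following rule: a component is inactive exactly when its value is a positive integer. There are at most $n-1$ merges, and each of the at most $2n-1$ components becomes inactive at most once. The process therefore ends after $O(n)$ steps. Each step at most doubles the common denominator of the numbers involved, so the running time is polynomial.

Let $M$ be the total value of the final components. This integer is a lower bound on the optimum, and it also pays for a forest spanning the sites.

\begin{lemma}\label{lem:lower}
$M\le\opt$.
\end{lemma}

\begin{lemma}\label{lem:trees}
In polynomial time, we can partition $V$ into trees $Y$ and find positive integers $m_Y\ge d(Y)$ such that $\sum_Ym_Y=M$.
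\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:common}.} Double each tree $Y$ into a closed walk of length at most $2m_Y$, and space $2m_Y$ robots evenly along it. This gives a feasible schedule with $2M\le2\cdot\opt$ robots.

For the min-period problem, let $M(L)$ be the value computed for period $L$. Placing only $m_Y$ robots on each walk achieves period $2L$ with $M(L)$ robots. If $k\ge n$, we park a robot at each site, so assume that $k<n$. Let $d_{\min}$ and $d_{\max}$ be the extreme distances between sites. Then $L^*\ge d_{\min}$, since in a shorter interval each robot visits at most one site. Also, $M(nd_{\max})\le1$ by Lemma~\ref{lem:lower}.

Starting from $L^-=d_{\min}$ and $L^+=nd_{\max}$, we bisect while maintaining $L^-\le L^*$ and $M(L^+)\le k$. A midpoint $L$ with $M(L)\le k$ replaces $L^+$. Otherwise, Lemma~\ref{lem:lower} shows that $k$ robots cannot achieve period $L$, and it replaces $L^-$. Once $L^+\le(1+\eps/2)L^-$, we have a schedule with at most $k$ robots and period $2L^+\le(2+\eps)L^*$. \qed

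\subsection{Lower-bounding dynamic schedules}\label{sec:lower}

Fix a feasible schedule with $k$ robots. We say that a statement about $t$ holds {\em eventually} if it holds for all sufficiently large $t$. To prove Lemma~\ref{lem:lower}, we show that after every step of the process, each component $S$ eventually satisfies
\begin{equation}\label{eq:invariant}
\int_t^{t+1}N_S(s)\,\mathrm ds\ge f(S).
\end{equation}
The idea is that an integer count with a fractional average must rise and fall, and enlarging the region prolongs each peak at both ends. The next claim makes this precise.

\begin{claim}\label{clm:dilation}
Let $N,N'$ be bounded measurable functions of time, let $E$ be a set of times, and let $m,f\ge0$ and $\delta>0$. Suppose that:
\begin{enumerate}
\item[(a)] Eventually, $[t,t+1]$ meets $E$ and $\int_t^{t+1}N\ge f$.
\item[(b)] $N\le m$ outside $E$, and $N'\ge m+1$ at all times whose distance from $E$ is less than $\delta$.
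\item[(c)] $N'(x)\ge N(s)$ whenever $|x-s|\le\delta$.
\end{enumerate}
Then, eventually, $\int_t^{t+1}N'\ge\min\{m+1,f+2\delta\}$.
\end{claim}
\begin{proof}
Let $t$ be large. If every point of $[t,t+1]$ is at distance less than $\delta$ from $E$, the integral is at least $m+1$. Otherwise, choose $t_0\in[t,t+1]$ at distance at least $\delta$ from $E$. Let $(a,b)$ be the maximal open interval around $t_0$ that avoids $E$. Then $a+\delta\le t_0\le b-\delta$, and (a) gives $b-a\le1$. Both $a$ and $b$ lie in the closure of $E$.

Let $\sigma$ be the point of $[-\delta,\delta]$ nearest to $a-t$, and consider
\[ I_1=(a-\sigma,a+\delta),\qquad I_2=(b-\delta,b-\sigma). \]
These intervals are disjoint, and their lengths sum to $2\delta$. Every $x\in I_1\cup I_2$ is at distance less than $\delta$ from $E$, while $x+\sigma\in(a,b)$. By (b) and (c), the difference $N'(x)-N(x+\sigma)$ is at least $1$ on $I_1\cup I_2$, and is nonnegative throughout $[t,t+1]$.

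We now check that $I_1\cup I_2\subseteq[t,t+1]$. Since $I_1$ lies to the left of $t_0$ and $I_2$ to its right, only their outer endpoints matter.
\begin{itemize}
\item If $|a-t|\le\delta$, then $a-\sigma=t$ and $b-\sigma\le t+1$.
\item If $a-t<-\delta$, then $I_1$ is empty and $b-\sigma\le a+1+\delta<t+1$.
\item If $a-t>\delta$, then $I_2$ is empty and $a-\sigma>t$.
\end{itemize}
Consequently, $\int_t^{t+1}N'\ge\int_{t+\sigma}^{t+\sigma+1}N+2\delta\ge f+2\delta$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:lower}.} Inequality~\eqref{eq:invariant} holds initially, and merges preserve it by (R1). Suppose that an active component $S$ grows by $\delta$, and let $m=\lfloor f(S)\rfloor$ at the start of this step. The activity rule ensures that the new value $f(S)+2\delta$ is at most $m+1$. It therefore suffices to find a set $E$ for which Claim~\ref{clm:dilation} applies to $N_S$ and $N'_S$. Condition (c) is (R2).

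In the first step, $S=\{v\}$ has value $0$ and an empty region. We take $E$ to be the set of times at which $v$ is visited. Then (a) follows from feasibility, and (b) from the speed limit.

In later steps all values are positive, so $f(S)>m$ because $S$ is active. We take $E=\{t:N_S(t)\ge m+1\}$. Since $N_S$ is integer-valued, it is at most $m$ outside $E$. Hence (a) follows from~\eqref{eq:invariant}, and (b) from (R2).

Summing~\eqref{eq:invariant} over the final components and using (R1) gives $M\le k$. \qed

\subsection{Extracting the trees}\label{sec:trees}

Call a set {\em settled} if it was an inactive component at some point. Settled sets have positive integer values, and any two of them are nested or disjoint. Pruning them from a tree therefore leaves an integer budget for the remainder, so nothing is lost to rounding.

\paragraph{Proof of Lemma~\ref{lem:trees}.} All final components are settled. It thus suffices to partition each settled set $S$ into trees $Y$, with positive integers $m_Y\ge d(Y)$ that sum to $f(S)$. We use induction on $|S|$.

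Start with the tree $Y$ that $F$ induces on $S$. As long as some settled set $S'\subsetneq S$ has exactly one edge of $Y$ leaving it, delete the sites of $S'$ from $Y$. Each deletion leaves a nonempty tree. At the end, let $S_1,\ldots,S_r$ be the maximal deleted sets, which partition the sites of $S$ outside $Y$. Define
\[ m_Y=f(S)-\sum_{i=1}^rf(S_i)\ \ge\ 2\sum_{A\subseteq S:\,A\text{ meets }Y}y_A. \]
This is an integer, and it is positive because every singleton has $y_{\{v\}}>0$.

Apply Lemma~\ref{lem:degree} at the clock at which $S$ was formed. By the pruning rule, no earlier inactive component has exactly one edge of $Y$ leaving it. Hence $a(x)$ counts only active components that meet $Y$, all of which are subsets of $S$. It follows that $d(Y)\le m_Y$. Applying the induction hypothesis to $S_1,\ldots,S_r$ completes the partition. \qed

\subsection{Additional proofs}\label{sec:additional}

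\paragraph{Proof of Lemma~\ref{lem:depots}: The process.} We return to arbitrary periods and run a moat process on the depots $C$. A component has at most one {\em leader}, and is active exactly when it has one. Initially, every depot leads its own singleton. When two active components merge, one of the two leaders is {\em dismissed}, chosen arbitrarily. A depot $c$ that is still a leader at clock $L_c$ {\em retires}. We will show that at most $\opt$ depots retire and at most $|C|/2$ are dismissed, which proves the lemma.

\paragraph{Proof of Lemma~\ref{lem:depots}: Retired depots.} We count robots with respect to an optimal schedule. Let $m(S)$ be the number of retired depots in a component $S$. We claim that at clock $\theta$, the following statements hold eventually:
\begin{enumerate}
\item[(i)] $N_S(t)\ge m(S)$.
\item[(ii)] $N_S(t)\ge m(S)+1$ if $S$ has a leader that is visited during $(t-\theta,t+\theta)$.
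\end{enumerate}
Both hold after the first growth step, by the speed limit. Later growth steps preserve them by (R2). Merges preserve them by (R1), where we use (ii) for the component whose leader stays and (i) for the other. When a leader $c$ retires, we have $\theta=L_c$, so $c$ is visited during $(t-\theta,t+\theta)$ for every large $t$. Statement (ii) then turns into (i) for the new value of $m(S)$. Summing (i) over the final components shows that at most $\opt$ depots retire.

\paragraph{Proof of Lemma~\ref{lem:depots}: Dismissed depots.} Let $\ell_c\in(0,L_c]$ be the clock at which $c$ stops being a leader. Fix $\theta>0$, and consider the components after all events up to and including clock $\theta$. Let $S$ be one that contains a depot dismissed during $(\theta/2,\theta]$, and let $Q=\{c\in S:\ell_c>\theta/2\}$. The set $Q$ contains all such depots of $S$. Moreover, $|Q|\ge2$, since a dismissal involves two leaders.

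Let $Y$ be the minimal subtree of $F$ that spans $Q$. By~\eqref{eq:separated}, the members of $Q$ are more than $12\theta$ apart. Doubling $Y$ gives a closed walk through all of them, so $d(Y)\ge6\theta|Q|$.

On the other hand, consider a clock $x<\theta$. A component with exactly one edge of $Y$ leaving it contains a leaf of $Y$, and hence a member of $Q$. An active component that meets $Y$ has its leader in $S$. Therefore $a(x)\le|Q|+|\{c\in S\setminus Q:\ell_c\ge x\}|$, and Lemma~\ref{lem:degree} gives
\[ 6\theta|Q|\le d(Y)\le2\theta|Q|+2\sum_{c\in S\setminus Q}\ell_c. \]
Rearranging and summing over the components $S$, we find that at most $\sum_{c:\,\ell_c\le\theta/2}\ell_c/(2\theta)$ depots are dismissed during $(\theta/2,\theta]$. Finally, sum over $\theta=2^i$ for all integers $i$. Each depot contributes a geometric series with ratio $1/2$ and first term at most $1/4$. Hence at most $|C|/2$ depots are dismissed. \qed

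\section{Concluding Remarks}

Theorem~\ref{thm:common} determines the approximability of sweep coverage with a common period. For the other settings considered here, our bounds are not known to be tight.

\paragraph{A constant ratio for arbitrary periods?} The factor $\log\log n$ enters Theorem~\ref{thm:general} in two places: the discrete routing algorithm, and the separate treatment of each class of frequent sites. All other steps lose only constants. The second loss comes from the logarithmic radius of the zones, so avoiding it seems to require a different way of sharing robots among stations.

\paragraph{A fixed fleet with arbitrary periods?} One may also ask for the least factor by which all periods must be stretched so that $k$ robots suffice \citep{Afshani20}. Our reduction does not address this objective, since already Lemma~\ref{lem:depots} gives up a constant factor in the number of robots.

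\paragraph{Below $2$ for the min-period problem?} The hardness bound of $2$ concerns the number of robots and does not apply to the period. It would be interesting to know whether parity correction can replace the doubling of trees in Section~\ref{sec:overview}, so as to approach the guarantees known for the traveling salesman problem when $k$ is part of the input.

\end{document}
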